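\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallbreak\noindent{\bf Proof.~}}
{\unskip\nobreak\hfill$\Box$\par\medbreak}
\newcommand{\tlt}[1]{\par\medskip{\sc #1}\par\smallskip\par\noindent}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Testing Isomorphism of Bounded-Degree Graphs\\
in Parallel on a Quantum Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Luks's isomorphism test for graphs of bounded degree is sequential, and the
Weisfeiler-Lehman algorithm, which gives parallel tests for other classes,
fails on these graphs. We prove that isomorphism of $n$-vertex graphs of
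maximum degree $d$ is decided by uniform quantum circuits of depth
$(d\log n)^{O(1)}$ and size $2^{(d\log n)^{O(1)}}$. For every constant or
polylogarithmic degree, this is polylogarithmic depth and quasipolynomial
size. The same bounds hold for string isomorphism, set stabilizers, and
intersections in permutation groups whose composition factors embed in $S_d$.

The main step is classical. By a color refinement procedure that takes
polylogarithmically many rounds, we reduce bounded-degree graph isomorphism to
string isomorphism in \emph{solvable} groups. Quantum computation is used only
for the solvable case.
\end{abstract}

\section{Introduction}

\subsection{The parallel complexity of Graph Isomorphism}
Grohe and Verbitsky \cite{GV} studied which of the graph classes with a
polynomial-time isomorphism test also have a test running in polylogarithmic
parallel time. They showed that it suffices for the Weisfeiler-Lehman (WL)
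algorithm of constant dimension to succeed in logarithmically many rounds, and
they verified this for graphs of bounded treewidth and for rotation systems.
The same was later proved for planar graphs \cite{GK}, and there are now
logspace tests for bounded genus \cite{EK} and bounded treewidth \cite{ES}.

Graphs of bounded degree are beyond this approach, since WL of any sublinear
dimension fails already for degree 3 \cite{CFI}. Their polynomial-time test is
Luks's group-theoretic algorithm \cite{Luk}. Its running time has been improved
considerably (see \cite{HJ,ADS} and the references there), but these algorithms
treat the orbits of a group one after another. The question whether this is
necessary goes back to the 1980s, when the basic permutation group problems
\cite{BLS} and isomorphism of graphs with bounded color classes \cite{Luk2}
were placed in NC. We know of no published circuits of polylogarithmic depth
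and quasipolynomial size for the problem, classical or quantum.

We construct such quantum circuits for every constant, and even
polylogarithmic, degree. For maximum degree $d$ they have
\[
\mbox{depth }(d\log n)^{O(1)}\quad\mbox{and size }2^{(d\log n)^{O(1)}}
\]
(see Corollary~\ref{cor:main}). We obtain the same bounds for the string
isomorphism problem on which Luks's method rests (see
Theorem~\ref{thm:strings}). Hence, for fixed $d$, neither problem is P-hard
unless all of P has quantum circuits of polylogarithmic depth and
quasipolynomial size. We do not settle whether these problems are in NC.

\subsection{Solvable and nonsolvable groups}
For solvable groups with small prime divisors there is a quantum technique,
the orbit superpositions of Friedl, Ivanyos, Magniez, Santha, and Sen
\cite{FIMSS}. We check in Section~\ref{s:quantum} that it can be run in small
depth; the ideas of that section are theirs. Orbit superpositions were recently
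used in \cite{ADS} to reduce the number of calls in Luks's recursion, which
remains sequential there.

From degree 6 on, the stabilizer of an edge need not be solvable. It can have
many nested layers, each a large direct power of $A_5$. A black-box treatment
of even one such layer would solve the hidden subgroup problem in $A_5^r$, for
which we know only subexponential algorithms \cite{AMR}. Our main contribution
is a classical way around this obstacle: bounded-degree graph isomorphism
reduces deterministically, in polylogarithmic depth, to string isomorphism in
solvable groups (see Theorem~\ref{thm:graphs}). A classical algorithm of
polylogarithmic depth for the solvable case would therefore give one for every
bounded degree.

\subsection{A refinement procedure}
We work with \emph{scaffolds}, which are shallow rooted trees with colored
pairs of nodes in which a group acts regularly on each set of siblings. A
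nontrivial perfect group of symmetries of a set of siblings is called a
\emph{rotor}. A node \emph{blocks} the rotor if the colors show that the rotor
cannot act while this node stays fixed. We refine the colors until the root
blocks all rotors. What remains is a solvable problem.

Take a rotor with nearly the fewest blockers and fix all the nodes that do not
block it. Fixing a few more nodes then blocks every rotor, so a solvable
computation tells whether our rotor extends to automorphisms. If it does, we
break these symmetries by choosing a Sylow subgroup. If it does not, we turn
the failure into a new blocker. Finally, we show that polylogarithmically many
such gains double the number of blockers.

The alternative between a global automorphism and a local witness is modeled on
Babai's local certificates \cite{Bab}. The doubling is reminiscent of
Bor\r{u}vka's algorithm. As in \cite{GV}, the depth bound comes from a bound on
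the number of refinement rounds.

\subsection{Organization of the paper}
Section~\ref{s:prelim} collects the group theory we need, and
Section~\ref{s:scaffolds} introduces scaffolds. Sections~\ref{s:tools}
and~\ref{s:expose} prepare the refinement step, and Section~\ref{s:rounds}
bounds the number of rounds. Section~\ref{s:quantum} is the quantum part. The
results on graphs and on strings are derived in Sections~\ref{s:graphs}
and~\ref{s:strings}.

\section{Group-theoretic preliminaries}\label{s:prelim}

Logarithms are binary. We use parameters $q\ge d\ge2$. A number or a set is
\emph{small} if its size is at most $2^{q^{O(1)}}$. A computation is
\emph{fast} if it is performed by uniform circuits of small size and depth
$q^{O(1)}$. Thus an NC algorithm on a small input is fast, and so is exhaustive
search in a small set.

Permutation groups are given by generators and act on the left. A group is
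\emph{smooth} if all primes dividing its order are at most $d$. The class
$\Gamma_d$ consists of the groups whose composition factors embed in $S_d$.

\begin{proposition}[\cite{BLS,KLM}]\label{prop:nc}
For permutation groups, the following are in NC: membership, order, orbits with
transversals, maximal blocks, pointwise stabilizers, kernels of actions, the
derived series, and finding a Sylow subgroup.
\end{proposition}

We keep generating sets short by dropping each generator that lies in the group
generated by its predecessors.

\begin{proposition}\label{prop:groups}\mbox{}
\begin{enumerate}
\item $\Gamma_d$ is closed under subgroups and quotients. It contains the
stabilizer of a vertex in the automorphism group of any connected graph of
maximum degree at most $d$ {\rm\cite{Luk}}.
\item A primitive group of degree $m$ in $\Gamma_d$ has order
$m^{O(d\log d+\log m)}$.
\item A solvable group of degree $m$ has derived length $O(\log m)$
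{\rm\cite{Dix}}.
\end{enumerate}
\end{proposition}

Part 2 follows from \cite{Mar}: with four exceptions, a primitive group either
has order less than $m^{1+\log m}$ or lies between $A_k^r$ and $S_k\wr S_r$
with $r\le\log m$.

We write $H^\infty$ for the last term of the derived series of $H$. If a
subgroup $H\le T\times K$ projects onto a perfect group $T$, then so does
$H^\infty$. In particular, $T\times1\le H$ if $K$ is solvable.

Our classical algorithms use an \emph{oracle}. It receives a smooth solvable
permutation group $P$ of small degree and two strings $x,y$ indexed by its
domain. It returns an element of $P$ taking $x$ to $y$, or reports that there
is none. The oracle also yields generators of the stabilizer of $x$. To get
them, give distinct marks to the points $1,\ldots,i$ in one copy of $x$ and the
same marks to $1,\ldots,i-1,j$ in another, for all $i\le j$ at once.

\section{Scaffolds}\label{s:scaffolds}

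A \emph{scaffold} is a rooted tree on a set $V$ with the following data.
\begin{enumerate}
\item Every inner node $v$ carries a group $L_v$, given by a multiplication
table, with a regular right action $c\mapsto cg$ on the set $\ch(v)$ of its
children.
\item Every pair $(a,b)\in V^2$ has a color $\gamma(a,b)$.
\end{enumerate}
An \emph{isomorphism} is an isomorphism $f$ of rooted trees that preserves
colors and satisfies $L_{f(v)}=L_v$ and $f(cg)=f(c)g$. A node counts among its
own ancestors and siblings. We write $\Aut_R$ for the group of automorphisms
fixing every node of $R\subseteq V$.

Until the end of Section~\ref{s:rounds}, $X$ and $Y$ are scaffolds with at most
$N$ nodes, height at most $h$, and smooth groups $L_v$, where
$h+\log N\le q^{O(1)}$. Everything is computed for both of them. As in WL,
colors are renamed jointly by consecutive integers after each step. A
construction is \emph{invariant} if every isomorphism $X\to Y$ takes its result
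on $X$ to its result on $Y$.

We keep $\gamma$ \emph{normalized}. This means that $\gamma(a,b)$ determines
whether $a=b$, the groups on the path from the root to $a$, and the colors
$\gamma(b,a)$, $\gamma(\mathrm{parent}(a),b)$, and $\gamma(ag,b)$ for each $g$.
To normalize, list the root and all nodes $a'g$, where $a'$ is a nonroot
ancestor of $a$, ordered by depth and by $g$. Do the same for $b$. The new
color of $(a,b)$ records the groups on the two paths and all colors and
equalities among the listed nodes. This is an invariant refinement.

Let $\Loc(v)$ be the group of permutations of $\ch(v)$ that commute with $L_v$.
For any $c\in\ch(v)$, it consists of the maps $cg\mapsto cug$ with $u\in L_v$,
so it is regular. A subgroup $U\le L_v$ corresponds in this way to a subgroup
$T_{c,U}\le\Loc(v)$.

A \emph{rotor at $v$} is a nontrivial perfect subgroup $T\le\Loc(v)$. There are
at most $N^{1+\log N}$ rotors, since each has at most $\log N$ generators. A
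node $\beta$ \emph{blocks} $T$ if the function $\gamma(\cdot,\beta)$ on
$\ch(v)$ is not $T$-invariant. Let $Z(T)$ be the set of such nodes. It contains
$\ch(v)$, is closed under taking descendants, and can only grow when $\gamma$
is refined. We call $T$ \emph{alive} if the root does not block it.

\tlt{Charts.}
Let $R\subseteq V$ contain the root. A tuple $\bar b=(b_1,\ldots,b_l)$ is
\emph{good for $R$} if every rotor is blocked by a node of $R$ or by some
$b_i$. Let $\Pi$ be a nonempty set of good tuples of length $l\le q^{O(1)}$. We
encode the scaffold, with a tuple of $\Pi$ marked, as a string under a solvable
group.

The \emph{type} $\kappa(a)$ of a node $a$ with respect to $\bar b$ is the
vector indexed by $R$ whose entry at $\beta$ is
$(\gamma(a,\beta),\gamma(a,b_1),\ldots,\gamma(a,b_l))$. The type $\kappa$ of a
node $c\in\ch(v)$ determines the type of $v$, the group $L_v$, and the type of
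each $cg$. Hence
\[
K_\kappa=\{g\in L_v:\kappa(cg)=\kappa\}
\]
is a subgroup that depends only on $\kappa$. The group $T_{c,K_\kappa}$
preserves the types on $\ch(v)$. Since $\bar b$ is good, this group contains no
rotor. Therefore $K_\kappa$ is solvable.

Consider all types occurring for tuples of $\Pi$. If
$\kappa_0,\ldots,\kappa_j=\kappa$ are the types along a path from the root, put
\[
\Sigma_\kappa=\{\kappa\}\times K_{\kappa_1}\times\cdots\times K_{\kappa_j},
\qquad \Sigma=\bigcup_\kappa\Sigma_\kappa .
\]
The set $\Sigma$ is a forest, in which the parent of $(\kappa_j,k_1,\ldots,k_j)$
is $(\kappa_{j-1},k_1,\ldots,k_{j-1})$. Let $P$ be the group of automorphisms
of this forest that preserve types and commute with right multiplication in the
last coordinate. It is built from the $K_\kappa$ by direct and wreath products,
so it is smooth and solvable and has explicit generators. Its degree is small.

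A \emph{chart} for $\bar b$ is an injection $\iota:V\to\Sigma$ that preserves
types and parents and satisfies $\iota(ck)=\iota(c)k$ for $k\in K_{\kappa(c)}$.
We obtain one by choosing a representative of each set $cK_{\kappa(c)}$. The
charts for $\bar b$ form a single $P$-orbit, since $\iota'\iota^{-1}$ extends
level by level to an element of $P$. A chart defines a string $x_\iota$ on
$\Sigma^2$, with $x_\iota(\iota a,\iota b)=\gamma(a,b)$ and blanks elsewhere.

If $\iota,\iota'$ are charts for $\bar b,\bar b'$ and $x_\iota=x_{\iota'}$,
then $\iota'^{-1}\iota$ is an element of $\Aut_R$ taking $\bar b$ to $\bar b'$.
Here we use that $\gamma$ records equality and the right actions. Conversely,
such an automorphism carries charts for $\bar b$ to charts for $\bar b'$ with
the same strings. If $\Pi$ is invariant under $\Aut_R$, the oracle thus gives
the stabilizer of one tuple in $\Aut_R$ together with a transversal. So it
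gives generators of $\Aut_R$.

\section{Tools for refinement}\label{s:tools}

The first lemma says that a coloring of tuples has no more power against rotors
than a coloring of pairs. Its proof uses the commutator argument familiar from
subdirect products of perfect groups. We write $\bar\beta^{i,e}$ for
$\bar\beta$ with the $i$th entry replaced by $e$.

\begin{lemma}\label{lem:pairs}
Let $F$ be an invariant coloring of $V^{k+1}$, where $k\le q^{O(1)}$. One can
compute fast an invariant normalized refinement $\gamma'$ of $\gamma$ with the
following property. Suppose that $T$ is a rotor at $v$ and that none of
$\beta_1,\ldots,\beta_k$ blocks $T$ under $\gamma'$. Then
\begin{enumerate}
\item $F(\cdot,\bar\beta)$ is $T$-invariant on $\ch(v)$;
\item if $\beta_1=w$ is an inner node, then for every $t\in T$ there is
$g\in\Loc(w)$ such that
$F(tc,ge,\beta_2,\ldots,\beta_k)=F(c,e,\beta_2,\ldots,\beta_k)$ for all
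$c\in\ch(v)$ and $e\in\ch(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{box} of a tuple $\bar a$ consists of the tuples obtained by replacing
its entries by siblings. The direct product of the corresponding groups $\Loc$
acts regularly on the box, with a trivial factor for an entry equal to the
root. For a coloring $E$, let $\hat E(\bar a)$ be the table
$(g_0,\ldots,g_k)\mapsto E(a_0g_0,\ldots,a_kg_k)$. Two tuples in a box have the
same table exactly when the group element taking one to the other preserves $E$
on the box.

By downward induction on the sum of the depths of the $\beta_i$, define
\[
E(c,\bar\beta)=\Big(F(c,\bar\beta),\
\big(\{\hat E(c,\bar\beta^{i,e}):e\in\ch(\beta_i)\}\big)_{i\le k}\Big).
\]
This takes $kh+1$ steps. Let $\gamma'(c,\beta)$ record $\gamma(c,\beta)$ and
the $k$ values $E(c,\bar\beta)$ in which one entry of $\bar\beta$ is $\beta$
and all others are the root. Then normalize.

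Call $\bar\beta$ \emph{free} if $E(\cdot,\bar\beta)$ is $T$-invariant on
$\ch(v)$. The definition of $E$ gives:
\begin{itemize}
\item[$(*)$] If $\bar\beta$ is free, $c\in\ch(v)$, $e\in\ch(\beta_i)$, and
$t\in T$, then there is $g\in\Loc(\beta_i)$ such that applying $t$ in
coordinate $0$ and $g$ in coordinate $i$ preserves $E$ on the box of
$(c,\bar\beta^{i,e})$.
\end{itemize}
Both assertions follow once we know that every tuple of nonblocking nodes is
free. We prove this by induction on the sum of depths. If at most one entry
differs from the root, it holds by the definition of $\gamma'$. Otherwise let
$\beta_i,\beta_j$ be nonroot entries with $i\ne j$. Replacing either one by its
parent gives a free tuple. By $(*)$, for all $t,t'\in T$ the coloring $E$ on
the box of $(c,\bar\beta)$ is preserved by elements of the form $(t,g,1)$ and
$(t',1,g')$ in the coordinates $0,i,j$. Their commutator is $([t,t'],1,1)$.
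Since $T$ is perfect, $\bar\beta$ is free.
\end{proof}

Next we need to keep track of choices among which only a solvable group of
symmetries can act. A \emph{family} is a small set of objects, each attached to
$X$ or to $Y$, such that every isomorphism $f:X\to Y$ induces a bijection
between the two parts. A \emph{solvable relation} from a family $\mathcal A$ to
a family $\mathcal B$ consists of
\begin{itemize}
\item a smooth solvable permutation group $Q$ on a small set $\Omega$, and
\item for each $a\in\mathcal A$, a $Q$-orbit $\Lambda_a$ of partial maps
$\Omega\to\mathcal B$, given by a representative,
\end{itemize}
such that $\Lambda_{f(a)}=f\circ\Lambda_a$ for all isomorphisms $f$. It
\emph{relates} $a$ to the elements of the common image of the maps in
$\Lambda_a$. The next lemma is in the spirit of Miller's treatment of
hypergraphs \cite{Mil}.

\begin{lemma}\label{lem:compose}
Suppose that we are given solvable relations from $\mathcal A_{i-1}$ to
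$\mathcal A_i$ for $i=1,\ldots,m$, of small total size. With the oracle one can
compute fast a solvable relation from $\mathcal A_0$ to $\mathcal A_m$ whose
related pairs are those of the composition.
\end{lemma}

\begin{proof}
First consider two relations, $(Q,\Omega,\Lambda)$ from $\mathcal A$ to
$\mathcal B$ and $(Q',\Omega',\Lambda')$ from $\mathcal B$ to $\mathcal C$. For
$a\in\mathcal A$, take all partial maps
\[
\pi(\omega,\omega')=\lambda_\omega(\omega'),\qquad
\mbox{where }\lambda\in\Lambda_a\mbox{ and }
\lambda_\omega\in\Lambda'_{\lambda(\omega)}.
\]
They form one orbit of $Q'\wr Q$ and have the required image. It remains to
shrink their domain.

The \emph{kernel} of $\pi$ is the partial equivalence relation ``$\pi$ is
defined and equal at both points.'' We view it as a string on
$(\Omega\times\Omega')^2$. With the oracle, sort the kernels for all $a$ into
orbits and choose a representative $E$ of each orbit that occurs. For each $a$,
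find a map $\pi$ whose kernel is the chosen $E$. All such maps form one orbit
of the stabilizer of $E$, and they induce maps on the set of classes of $E$.

The new domain is the disjoint union, over the representatives $E$, of these
sets of classes. The new group is the direct product of the groups induced by
the stabilizers. The condition on isomorphisms holds because $f\circ\pi$ and
$\pi$ have the same kernel. The new domain has at most
$|\mathcal A||\mathcal C|$ points, whatever the old domains were. So we can
compose $m$ relations along a balanced binary tree.
\end{proof}

The last tool orders a set of types so that each initial segment is specified
by few nodes. A \emph{description} consists of $q^{O(1)}$ nodes of $R$ and
$q^{O(1)}$ bits. Isomorphisms act on the nodes and leave the bits unchanged.

\begin{lemma}\label{lem:order}
Let $\mathcal K$ be a small set of vectors indexed by $R$, with entries of
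$q^{O(1)}$ bits. There is a fast rule, commuting with isomorphisms, that
decodes a description into a pair $(\mathcal W,\delta)$ with
$\mathcal W\subseteq\mathcal K$ and $\delta\in\mathcal K\setminus\mathcal W$,
or rejects it. For some linear order of $\mathcal K$, every pair
$(\{\delta':\delta'<\delta\},\delta)$ has a description.
\end{lemma}

\begin{proof}
Choose a child $c_v$ of every inner node $v$ and give $c_vg$ the label $g$.
Every node then has an address, the sequence of labels on its path from the
root. Order $R$ lexicographically by address. A node $\beta$ and its address
$\bar g$ determine the $c_v$ on this path. They therefore determine the set
$R(\beta,\bar g)$ of nodes of $R$ that precede $\beta$, independently of the
other choices.

Let $m$ be the vector of the most frequent entries in $\mathcal K$, with ties
broken in favor of the least entry. Divide the vectors other than $m$ into
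parts, according to the first position $\beta$ at which they differ from $m$
and their entry $\xi$ there. Each part has at most $|\mathcal K|/2$ elements.
Order the parts by $(\beta,\xi)$, order each part recursively, and put $m$ last
if $m\in\mathcal K$.

The triple $(\beta,\bar g,\xi)$ determines its part and the union of all
earlier parts. The latter consists of the vectors that differ from $m$ on
$R(\beta,\bar g)$, together with those that differ from $m$ at $\beta$ and have
an entry less than $\xi$ there. We describe $\delta$ by the at most
$\log|\mathcal K|$ triples that lead to the part in which $\delta$ is the
vector $m$. The decoding rule follows the triples as just explained, and it
does not refer to the choice of the $c_v$.
\end{proof}

\section{Finding a new blocker}\label{s:expose}

A rotor may fail to extend to automorphisms for a global reason, such as an
inconsistent system of linear equations. The following lemma turns any such
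failure into a coloring of short tuples.

\begin{lemma}\label{lem:expose}
Suppose that some rotors $T$ are assigned, in an invariant way, a set $R_T$
containing the root and a nonempty set $\Pi_T$ of $l$-tuples good for $R_T$,
where $l\le q^{O(1)}$. If $T$ is a rotor at $v$, assume that each of these
tuples starts with a child of $v$. With the oracle one can compute fast an
invariant coloring $F$ of $V^{k+1}$, for some $k\le q^{O(1)}$, with the
following property. For each of these $T$ such that $\Aut_{R_T}$ is solvable,
there is $\bar\beta\in R_T^k$ for which $F(\cdot,\bar\beta)$ is not
$T$-invariant.
\end{lemma}

\begin{proof}
We describe the construction for one $T$ and write $R$ and $\Pi$ for $R_T$ and
$\Pi_T$. It is carried out for all $T$ and all other parameters at once, and
the parameters are part of the objects in our families.

Form $\Sigma$ and $P$ from $R$ and $\Pi$, and let $\mathcal X$ be the set of
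strings of all charts. For a subgroup $P'\le P$ and a $P'$-invariant set
$W\subseteq\Sigma^2$, call $x,x'\in\mathcal X$ equivalent if an element of $P'$
takes $x|_W$ to $x'|_W$. The equivalence classes are the
\emph{$(P',W)$-classes}. The subgroups used below have small index, so we can
list representatives of these classes and compare strings with the oracle. A
$(P,W)$-class is a union of $P$-orbits. We regard it as a subset of $\Pi$ and
call it a \emph{$W$-class}.

An isomorphism $X\to Y$ induces a bijection between the corresponding forests
$\Sigma$. It reindexes the types and \emph{keeps the coordinates
$k_1,\ldots,k_j$ unchanged}. It carries $P$, the strings, and the classes
along. This will give the invariance of everything below.

\tlt{Reading one pair of types.}
Apply Lemma~\ref{lem:order} to the set of ordered pairs of types. A pair
$(\kappa,\kappa')$ stands for the $P$-invariant set
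$\Sigma_\kappa\times\Sigma_{\kappa'}$. A description thus gives disjoint
$P$-invariant sets $W$ and $\Delta=\Sigma_\kappa\times\Sigma_{\kappa'}$. We
construct a solvable relation that relates each $W$-class to all the
$(W\cup\Delta)$-classes inside it.

Write $\Delta=K_1\times\cdots\times K_j$, listing the coordinates of
$\Sigma_\kappa$ first, and view $\Delta$ as the set of leaves of the tree of
prefixes. The group $P$ acts on this tree. The stabilizer $P_z$ of a prefix $z$
of length $i<j$ acts on the next coordinate by left multiplications, through a
homomorphism $P_z\to K_{i+1}$. Its kernel is the stabilizer of every child
of~$z$.

Traverse the tree in lexicographic order, maintaining a pair $(P',W')$ that
starts as $(P,W)$. At an inner node $z$ we pass from $P_z$ to the kernel,
traverse the subtrees of all the children, and return to $P_z$. At a leaf we
add that leaf to $W'$. Since $P_z$ fixes all siblings of the ancestors of $z$,
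the set $W'$ is always $P'$-invariant. After a small number of steps we reach
$(P,W\cup\Delta)$.

At each step, relate an old class $C$ to the new classes that meet it. This is
a solvable relation in all three cases.
\begin{itemize}
\item \emph{Adding a leaf.} The leaf is fixed by $P'$, so $C$ splits according
to the letter at that leaf. Take $\Omega$ to be the alphabet, with the trivial
group.
\item \emph{Returning to $P_z$.} There is just one new class. Take
$|\Omega|=1$.
\item \emph{Passing to the kernel.} Let $K\le K_{i+1}$ be the image of $P_z$,
and let $p_u$ be a preimage of $u\in K$. For $x\in C$, let $\lambda_x(u)$ be
the new class of $p_u^{-1}x$. Every new class inside $C$ is obtained in this
way. Replacing $x$ by another member of $C$ composes $\lambda_x$ with a left
multiplication of $K$. So we take $\Omega=K$, with $K$ acting on the left.
\end{itemize}
To have one group for all parameter values, we let the direct product of all
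the solvable subgroups of the $L_v$ act on the disjoint union of these domains.
We pad shorter traversals with identity steps. Lemma~\ref{lem:compose} now
gives the required relation.

\tlt{The coloring.}
A \emph{program} is a sequence of at most $\log|\Pi|$ descriptions. It starts
with the set $\Pi$ and applies the relations just constructed in turn. If the
current set is not a $W$-class for the next description, it is related to
nothing. The sets that arise form a small family, since each is $\Pi$ or a
class for one description. By Lemma~\ref{lem:compose}, we obtain a solvable
group $Q$ on a set $\Omega$ and, for every $T$ and every program, a $Q$-orbit
of partial maps $\lambda$ from $\Omega$ onto the resulting subsets of $\Pi$.

Let $D(\omega)\subseteq\ch(v)$ be the set of first entries of the tuples in
$\lambda(\omega)$. For $c\in\ch(v)$ define a string on $\Omega$ by
\[
y_c(\omega)=\{g\in L_v:cg\in D(\omega)\},
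\]
with a blank where $\lambda$ is undefined. The \emph{signature} of $c$ is the
$Q$-orbit of $y_c$. It does not depend on the choice of $\lambda$, and
signatures are compared by the oracle.

Let $k$ bound the number of nodes in a program. The color $F(c,\bar\beta)$
lists the signatures of $c$ for all rotors $T_{c,U}$ and all programs whose
nodes, padded with the root, are $\bar\beta$. The list is indexed by
$U\le L_v$ and by the bits of the program, and has blanks in the undefined
places. This coloring is invariant.

\tlt{Verification.}
Suppose that $F(\cdot,\bar\beta)$ is $T$-invariant for all $\bar\beta\in R^k$.
If $T=T_{c,U}$ and $t\in T$, then also $T=T_{tc,U}$. Hence, for every program
of $T$, the nodes $c$ and $tc$ have the same signature. This means that there
is $p\in Q$ with $D(p\omega)=tD(\omega)$ for all $\omega$. Such pairs $(t,p)$
form a subgroup of $T\times Q$ that projects onto $T$. As $Q$ is solvable, this
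subgroup contains $T\times1$. So every set $D(\omega)$ is $T$-invariant.

Let $\emptyset=W_0\subset W_1\subset\cdots\subset W_m=\Sigma^2$ come from the
initial segments of the order in Lemma~\ref{lem:order}. Start with the
$W_0$-class $C=\Pi$. While $C$ is not a $W_m$-class, take the largest $i$ for
which it is a $W_i$-class, and replace it by a smallest $W_{i+1}$-class inside
it. Each replacement at least halves $C$. So the descriptions of these steps
form a program, and one of its resulting sets is a $W_m$-class $C$.

The set of first entries of $C$ is nonempty and $T$-invariant, and any two
tuples of $C$ are related by an element of $\Aut_R$. Let $c$ be one of these
first entries. For each $t\in T$, some element of $\Aut_R$ takes $c$ to $tc$.
By regularity it acts on $\ch(v)$ as $t$. Thus $\Aut_R$ is not solvable.
\end{proof}

\section{Isomorphism of scaffolds}\label{s:rounds}

\begin{theorem}\label{thm:scaffolds}
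There is a fast deterministic algorithm with the oracle that finds an
isomorphism from $X$ to $Y$ or reports that there is none.
\end{theorem}

We describe the algorithm and then bound the number of its rounds. Put
$l=2+\lceil\log N+\log^2N\rceil$.

\tlt{One round.}
\emph{Step 1.} For every alive rotor $T$ at a node $v$, put
$R_T=V\setminus Z(T)$. Let $\Pi_T$ be the set of all $l$-tuples that are good
for $R_T$ and start with a child of $v$. Call $T$ \emph{active} if
$\Pi_T\ne\emptyset$.

\smallskip\noindent
\emph{Step 2.} Using charts, compute $\Aut_{R_T}$ for all active $T$. Let $A$
be the group they generate, and choose a Sylow 2-subgroup $S$ of $A$. Add to
the color of each pair whether its two nodes lie in the same $S$-orbit, and
normalize.

\smallskip\noindent
\emph{Step 3.} Apply Lemma~\ref{lem:expose} to the new coloring, with the
active rotors and the sets $R_T,\Pi_T$ of Step 1. By padding, assume that
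$k>1+\log N$. Add to the $F$-color of each tuple the colors of all pairs of its
entries.

\smallskip\noindent
\emph{Step 4.} Replace $\gamma$ by the coloring $\gamma'$ of
Lemma~\ref{lem:pairs}.

\begin{lemma}\label{lem:round}
A round does not change whether $X\cong Y$. It strictly enlarges $Z(T)$ for
every active $T$.
\end{lemma}

\begin{proof}
All steps refine the coloring, and all but Step 2 are invariant. An isomorphism
$f:X\to Y$ conjugates $A_X$ onto $A_Y$. By Sylow's theorem there is $a\in A_Y$
such that $af$ conjugates $S_X$ onto $S_Y$. Then $af$ is still an isomorphism
after Step~2.

Let $B$ consist of the elements of $A$ that are still automorphisms after
Step~2. They permute the $S$-orbits. Let $B_0\ge S$ be the kernel of this
action. Suppose that $g\in B_0$ has odd order and fixes an inner node $v$. It
agrees with an element of $S$ on one child of $v$, and hence on all of
$\ch(v)$. So it fixes $\ch(v)$ pointwise. By induction on the depth, $g=1$.
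Thus $B_0$ is a 2-group, and $B_0=S$. The quotient $B/S$ has odd order, so $B$
is solvable by the Feit-Thompson theorem \cite{FT}.

After Step 2 we therefore have a solvable group $\Aut_{R_T}\le B$ for every
active $T$. By Lemma~\ref{lem:expose} and Lemma~\ref{lem:pairs}.1, some node of
$R_T$ blocks $T$ at the end of the round.
\end{proof}

Write $\gamma_r$ and $Z_r(T)$ for the coloring and the set of blockers after
$r$ rounds.

\begin{lemma}\label{lem:double}
Suppose that every rotor alive at time $r_0$ has at least $\mu$ blockers. After
$O(h^3\log N)$ further rounds, every alive rotor has more than $2\mu$ blockers.
\end{lemma}

\begin{proof}
Put $m=\lfloor\log N\rfloor+1$, $M=2h^2m$, and $r_s=r_0+s(h+1)$. Assume that a
rotor $T$ at $v$ is alive at time $r_{M+1}$ and that $Z=Z_{r_{M+1}}(T)$ has at
most $2\mu$ nodes.

We first show that $T$ is active throughout this period. A rotor not blocked by
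$R_T$ is alive, and all its blockers lie in $Z$. So it is blocked by at least
half of $Z$. Choosing nodes of $Z$ greedily, we halve the number of such rotors
with each choice. After $l-1$ choices none is left, and so $\Pi_T\ne\emptyset$.

We will use the following observation twice.
\begin{itemize}
\item[$(**)$] If $b\in Z_r(T')$ and $T'$ is alive at time $r+h$, then there are
a time $\tau$ with $r\le\tau<r+h$ and an ancestor $e$ of $b$ such that
$e\in Z_\tau(T')$ and $\mathrm{parent}(e)\notin Z_{\tau+1}(T')$.
\end{itemize}
Indeed, the depth of the highest blocking ancestor of $b$ lies between 1 and
$h$ and never increases. So it is the same at two consecutive times.

\smallskip
\emph{Each new blocker yields a rotor whose blockers lie in $Z$.}
Let $1\le s\le M$. By Lemma~\ref{lem:round} there is a node in
$Z_{r_s+1}(T)\setminus Z_{r_s}(T)$. Applying $(**)$ to it, we get a time
$\tau_s$ with $r_s<\tau_s<r_{s+1}$ and a node $c_s$ with parent $u_s$ such that
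\[
c_s\in Z_{\tau_s}(T)\setminus Z_{r_s}(T),\qquad u_s\notin Z_{\tau_s+1}(T).
\]
Let $K\le\Loc(u_s)$ be the group preserving $\gamma_{\tau_s}(\cdot,\beta)$ for
all $\beta\notin Z_{\tau_s+1}(T)$. At most $\log N$ of these nodes $\beta$
suffice to define $K$. Apply Lemma~\ref{lem:pairs}.2 to $u_s$ and these nodes.
It shows that the group
\[
H=\{(t,g)\in T\times K:\gamma_{\tau_s}(tc,ge)=\gamma_{\tau_s}(c,e)
\mbox{ for all }c\in\ch(v),\ e\in\ch(u_s)\}
\]
projects onto $T$. Let $T_s$ be the projection of $H^\infty$ to $K$. It is
perfect. It is nontrivial, for otherwise $T\times1\le H$ and $c_s$ would not
block $T$ at time $\tau_s$. So $T_s$ is a rotor at $u_s$, and
\[
Z_{\tau_s}(T_s)\subseteq Z_{\tau_s+1}(T)\subseteq Z_{r_{s+1}}(T).
\]
It follows that $T_s$ is alive at time $r_0+h$, that $Z_{r_0}(T_s)$ consists of
at least $\mu$ nodes of $Z$, and that
\begin{equation}\label{eq:later}
c_{s'}\notin Z_{r_0+h}(T_s)\quad\mbox{for all }s'>s.
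\end{equation}

\emph{There is no room for so many rotors.}
Some node $b\in Z$ lies in at least $M/2$ of the sets $Z_{r_0}(T_s)$. Apply
$(**)$ to $b$ and each of these rotors, starting at time $r_0$. There are at
most $h^2$ possible outcomes. So a set $I$ of $m$ indices has a common outcome
$(\tau,e)$. Let $w$ be the parent of $e$, and let $K_s\le\Loc(w)$ be the group
preserving $\gamma_\tau(\cdot,c_s)$. Since $|\Loc(w)|<2^m$, there is $s\in I$
with
\[
\Loc(w)\cap\bigcap_{s'\in I,\ s'>s}K_{s'}\le K_s .
\]
By \eqref{eq:later} and the choice of $w$, neither $w$ nor these nodes $c_{s'}$
block $T_s$ at time $\tau+1$. For each $t\in T_s$, Lemma~\ref{lem:pairs}.2
gives an element $g$ of the intersection above with
$\gamma_\tau(tc,ge)=\gamma_\tau(c,e)$ for all $c\in\ch(u_s)$. Since $g\in K_s$
and $\gamma_\tau$ is normalized, $g$ preserves $\gamma_\tau(c',\cdot)$ for
every sibling $c'$ of $c_s$. Hence $\gamma_\tau(tc,e)=\gamma_\tau(c,e)$. This
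contradicts $e\in Z_\tau(T_s)$.
\end{proof}

\tlt{Endgame.}
Initially every rotor has a blocker. By Lemma~\ref{lem:double}, no rotor is
alive after $O(h^3\log^2N)$ rounds. The empty tuple is then good for
$R=\{\mathrm{root}\}$. Form $\Sigma$ and $P$ from the types of both scaffolds,
identifying the two sets $R$. The scaffolds are isomorphic if and only if the
strings of their charts lie in one $P$-orbit. One call to the oracle decides
this and supplies an isomorphism. It is also an isomorphism of the original
scaffolds.

\tlt{Resources.}
Only a coloring of pairs, with at most $2N^2$ colors, is passed from one round
to the next. Each round is fast and there are $q^{O(1)}$ rounds. This proves
Theorem~\ref{thm:scaffolds}.

\section{Solvable groups on a quantum computer}\label{s:quantum}

Our quantum circuits use a fixed universal set of gates of bounded arity, with
no geometric restrictions. A fast classical computation has a fast reversible
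simulation, and intermediate measurements can be deferred.

\begin{theorem}\label{thm:quantum}
Let $P$ be a smooth solvable permutation group of small degree. Suppose that it
acts on a set of bit strings of small length, and that this action is
computable fast. For any constant $c$, a fast quantum circuit finds an element
of $P$ taking a given $x$ to a given $y$, or reports that there is none, with
error probability at most $2^{-q^c}$.
\end{theorem}

In particular, the oracle has fast quantum circuits. The proof arranges the
algorithms of \cite{FIMSS} so that all copies of a state are prepared side by
side.

\begin{lemma}\label{lem:abelian}
Let $A=\mathbb Z_p^r$, where $p\le d$ is prime and $r$ is small. Let $\phi_a$,
$a\in A$, be unit vectors, any two of which are equal or orthogonal. Suppose
that $U_b\phi_a=\phi_{a+b}$ for unitaries $U_b$ that can be applied fast,
controlled on $b$. Let $1/\varepsilon$ be small. For some
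$s=(r+p)^{O(p)}\log(1/\varepsilon)$, fast circuits do the following with error
at most $\varepsilon$ in trace distance.
\begin{enumerate}
\item From $\phi_0^{\otimes2s}\otimes\phi_a^{\otimes s}$, find $a'$ with
$\phi_{a'}=\phi_a$.
\item From $\phi_0^{\otimes3s}$, prepare the normalized sum of the distinct
vectors $\phi_a^{\otimes s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon^2p^{-r}/100$. On the span of the $\phi_a$, the $U_b$ form
a representation of $A$. We can measure its character $\chi\in\mathbb Z_p^r$ by
preparing a uniform superposition of the $b$, applying $U_b$, and measuring $b$
in the Fourier basis. For $\phi_0$, the outcome is uniform among the characters
trivial on the stabilizer of $\phi_0$. So $O(r+\log(1/\eta))$ parallel
measurements determine the stabilizer, except with probability $\eta$. Replace
$A$ by a complement to the stabilizer. We may now assume that the $\phi_a$ are
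orthonormal.

Let $a\ne0$. A swap test on $\phi_0\otimes\phi_a$ gives the antisymmetric state
with probability $1/2$. In that case measure the characters $\chi_1,\chi_2$ of
the two registers and record $\chi=\chi_1-\chi_2$. The amplitude of
$(\chi_1,\chi_2)$ is proportional to
$\zeta^{\chi_2\cdot a}-\zeta^{\chi_1\cdot a}$, where $\zeta$ is a primitive
$p$th root of unity. So $\chi\cdot a\ne0$, and $\chi$ is uniform given the
value of $\chi\cdot a$.

A nonzero homogeneous polynomial of degree $p-1$ restricts to a nonzero
polynomial on any affine hyperplane that misses the origin. By the
Schwartz-Zippel lemma, it is nonzero on at least a $1/p$ fraction of that
hyperplane. Consider the space of such polynomials vanishing on all the
recorded $\chi$. Its initial dimension is at most $(r+p)^p$. As long as it is
nonzero, each trial lowers its dimension with probability at least $1/(2p)$.

After $O(p((r+p)^p+\log(1/\eta)))$ parallel trials, this space is zero except
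with probability $\eta/2$. Then $(\chi\cdot a)^{p-1}$ is the only homogeneous
polynomial of degree $p-1$ that equals 1 on all the recorded $\chi$. We find it
by solving a linear system, which is in NC \cite{Mul}. Its zeros among the
vectors with at most two nonzero coordinates determine the line through $a$. We
check the $p$ points of this line by $O(\log(p/\eta))$ swap tests each, and we
check the point $0$ in any case. So $a$ is found from
$\phi_0^{\otimes s}\otimes\phi_a^{\otimes s}$ except with probability $\eta$.
This proves part 1.

For part 2, prepare
\[
|A|^{-1/2}\sum_{a\in A}|a\rangle\otimes\phi_0^{\otimes s}\otimes
\phi_a^{\otimes s}.
\]
Run the procedure above coherently on the last two registers, subtract its
answer from the first register, and run it backwards. For each $a$, this resets
the first register to $|0\rangle$ and restores the others, up to an error of
norm $2\sqrt\eta$. The total error is at most
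$2\sqrt{\eta|A|}\le\varepsilon/5$. The last register now holds the required
state. Finally, by the Solovay-Kitaev theorem \cite{KSV}, the Fourier
transforms over $\mathbb Z_p$ can be approximated well enough with $q^{O(1)}$
gates each.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:quantum}.}
Let $m$ be the degree of $P$. Refine each factor of the derived series by
taking $p$th powers $\lceil\log m\rceil$ times for each prime $p\le d$. This
gives normal subgroups $1=P_0\le\cdots\le P_t=P$ with elementary abelian
factors, where $t=O(d\log^2m)$. Bases of the factors are found by membership
tests.

Define states $\Phi_j(x)$ as follows. Let $\Phi_0(x)=|x\rangle$. Let
$\Phi_{j+1}(x)$ be the normalized sum of the distinct vectors
$\Phi_j(gx)^{\otimes s}$ with $g\in P_{j+1}$, where $s$ is large enough for all
factors. The group $P$ acts on these states by acting on all string registers
simultaneously. This action is fast, because we can compute $gz$ from $z$ and
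then erase $z$ using $g^{-1}$. By induction and normality,
\[
g\Phi_j(x)=\Phi_j(gx)\mbox{ for }g\in P,\qquad
\langle\Phi_j(x),\Phi_j(y)\rangle=
\begin{cases}1&\mbox{if }y\in P_jx,\\0&\mbox{otherwise.}\end{cases}
\]
So Lemma~\ref{lem:abelian} applies to $P_{j+1}/P_j$ and $\phi_0=\Phi_j(x)$.
Part 2 prepares $\Phi_{j+1}(x)$ from $3s$ copies of $\Phi_j(x)$. Thus
$\Phi_j(x)$ is prepared by a tree of fast circuits of height $j$.

For $j=t-1,\ldots,0$, use part 1 to find $g\in P_{j+1}$ with $y\in P_jgx$, and
replace $x$ by $gx$. At the end, check whether $x=y$. If the original strings
lie in one orbit and no error occurs, the check succeeds. Otherwise we report
that there is no solution.

The lemma is invoked at most $(3s)^{O(t)}$ times. The logarithm of this number
is $q^{O(1)}\log\log(1/\varepsilon)$, with an exponent independent of
$\varepsilon$. Taking $\varepsilon=2^{-q^{c'}}$ for a large constant $c'$ makes
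the total error at most $2^{-q^c}$ and keeps the circuit fast.\hfill$\Box$

\section{Graphs of bounded degree}\label{s:graphs}

From now on $q=d\lceil\log n\rceil$, where $n\ge2$.

\begin{theorem}\label{thm:graphs}
Isomorphism of $n$-vertex graphs of maximum degree $d$ is decided by uniform
deterministic circuits of depth $(d\log n)^{O(1)}$ and size
$2^{(d\log n)^{O(1)}}$, with oracle gates for finding string isomorphisms in
solvable groups whose prime divisors are at most $d$.
\end{theorem}

Replacing the oracle gates by the circuits of Theorem~\ref{thm:quantum}, we
obtain our main result.

\begin{corollary}\label{cor:main}
Isomorphism of $n$-vertex graphs of maximum degree $d$ is decided with bounded
error by uniform quantum circuits of depth $(d\log n)^{O(1)}$ and size
$2^{(d\log n)^{O(1)}}$.
\end{corollary}

To prove the theorem, we first turn groups into scaffolds.

\begin{lemma}\label{lem:tree}
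Given $G\in\Gamma_d$ of degree at most $n$, one can compute fast a small
uncolored scaffold $\Theta$ of height $O(\log n)$ with smooth groups, an action
of $G$ on $\Theta$ by automorphisms, and a $G$-equivariant labeling of the
leaves by points in which every point occurs.
\end{lemma}

\begin{proof}
Choose a point $\alpha$ and put $G_0=G$. While $G_i$ moves $\alpha$, take a
system of $m_i\ge2$ maximal blocks in the orbit $G_i\alpha$, and let $G_{i+1}$
be the kernel of the action on these blocks. Then $\prod m_i\le n$. By
Proposition~\ref{prop:groups}, the last group $G_j$ has small index in $G$.

The nodes of depth $i$ are the cosets $gG_i$, ordered by inclusion. The group
$G_i/G_{i+1}$ acts regularly on the children of $gG_i$ by right multiplication,
and $G$ acts by left multiplication. The leaf $gG_j$ has the label $g\alpha$.
Each quotient is enumerated by repeatedly squaring its generating set (with the
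identity added), keeping one preimage of each element.

Do this for one point of each orbit. Join the resulting trees by a balanced
binary tree with groups of order 2, on which $G$ acts trivially.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:graphs}.}
In the disjoint union of the two graphs, let $B_r(a)$ be the subgraph induced
by the ball of radius $r$ around $a$, rooted at $a$. For $r=1,2,4,\ldots$ we
compute the automorphism groups of all these balls and an isomorphism between
any two isomorphic ones. For $r=1$ we use exhaustive search.

Suppose that this is done for $r$. Apply Lemma~\ref{lem:tree} to the
automorphism group of one ball in each isomorphism class, and transport the
labels to the other balls. Each vertex $a$ receives a scaffold $\Theta_a$ with
leaves labeled by the vertices of $B_r(a)$. Every isomorphism
$B_r(a)\to B_r(a')$ is induced by an isomorphism $\Theta_a\to\Theta_{a'}$.

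Form $X_a$ from $\Theta_a$ by replacing each leaf with label $b$ by a copy of
$\Theta_b$. The labels of the leaves of $X_a$ are exactly the vertices of
$B_{2r}(a)$. Color each pair of leaves according to whether their labels are
equal, whether they are adjacent, and whether the first is $a$. Give all other
pairs one further color.

An isomorphism $X_a\to X_{a'}$ induces an isomorphism
$B_{2r}(a)\to B_{2r}(a')$. Conversely, an isomorphism of these balls restricts
to an isomorphism of $B_r(b)$ onto the corresponding ball for each
$b\in B_r(a)$, and so lifts to the scaffolds. Theorem~\ref{thm:scaffolds}
therefore finds the isomorphisms for radius $2r$. Marking labels as in
Section~\ref{s:prelim}, we also get the automorphism groups.

After $\lceil\log n\rceil$ stages the balls are the connected components. It
remains to count the components of each isomorphism type in the two
graphs.\hfill$\Box$

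\section{Groups with bounded composition factors}\label{s:strings}

\begin{theorem}\label{thm:strings}
Given $G\in\Gamma_d$ of degree $n$ and strings $x,y$, the coset
$\{g\in G:gx=y\}$ is computed with bounded error by uniform quantum circuits of
depth $(d\log n)^{O(1)}$ and size $2^{(d\log n)^{O(1)}}$.
\end{theorem}

This includes set stabilizers. It also includes the intersection of two such
groups $G$ and $H$, which is the stabilizer of the diagonal under $G\times H$.

\begin{proof}
By marking points, it suffices to find one element of the coset. Let $X$ and
$Y$ be the tree $\Theta$ of Lemma~\ref{lem:tree}, with each pair colored by its
$G$-orbit $\gamma_G(a,b)$ and with the letters of $x$ and $y$, respectively,
added at the leaves. We run the algorithm of Section~\ref{s:rounds}, but count
only elements of $G$ as isomorphisms and automorphisms.

To enforce this, we extend the string $x_\iota$ of a chart by the positions
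$z\in\Sigma$. The letter at $z$ is the node $\iota^{-1}(z)$, or a blank. Two
strings now \emph{agree} on a set of positions if they coincide there after an
element of $G$ is applied to the node letters of one of them. If $x_\iota$ and
$x_{\iota'}$ agree everywhere, then $\iota'^{-1}\iota\in G$. Two things need to
be supplied: reading the new positions in Lemma~\ref{lem:expose}, and comparing
the new strings. The rest of the argument is unchanged.

\tlt{A property of $G$.}
Let $U$ be a set of nodes closed under ancestors, let $v\in U$, and let
$T\le\Loc(v)$ be perfect. Suppose that, for each $w\in U$, every element of $T$
is induced by an element of $G$ fixing $w$. We claim that every element of $T$
is induced by an element of $G$ fixing all of $U$.

This is clear if the nodes of $U$ that are not ancestors of $v$ lie on one path
from the root. Otherwise $U$ has two nodes $w,w'$ that are not ancestors of $v$
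and have no children in $U$. By induction, any $t,t'\in T$ are induced by
elements fixing $U\setminus\{w\}$ and $U\setminus\{w'\}$, respectively. An
element that fixes a node fixes all its siblings. So the commutator of the two
elements fixes $U$, and it induces $[t,t']$. The claim follows.

\tlt{Reading a node letter.}
After all pairs of types, we read the sets $\Delta=\Sigma_\kappa$ in order of
depth, applying Lemma~\ref{lem:order} within each depth. The traversal of
$\Delta$ is as before, except for the step that adds a leaf $z$ to $W'$.

Let $C$ be an old class and $x\in C$. Since $\Sigma^2\subseteq W'$, the class
determines whether $x(z)$ is blank or the root, and then it does not split.
Otherwise let $c=x(z)$, let $v$ be its parent, and let $U$ be the set of node
letters of $x$ on $W'$. This set is closed under ancestors and contains $v$.
Put
\[
M=\{g\in L_v:\gamma_G(cg,w)=\gamma_G(c,w)\mbox{ for all }w\in U\}.
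\]
This is a subgroup. It is determined by the set of the colors $x(z,z')$ with
$z'\in W'\cap\Sigma$, so it depends only on $C$.

For $g\in M$, replace the letter $c$ at $z$ by $cg$, and let $\lambda_x(g)$ be
the new class equivalent to the resulting string, if there is one. Every new
class inside $C$ is obtained. Indeed, any $x'\in C$ can be moved by $P'$ and
$G$ to coincide with $x$ on $W'$. Its letter at $z$ is then a child $c'$ of $v$
with $\gamma_G(c',w)=\gamma_G(c,w)$ for all $w\in U$. So $c'=cg'$ with
$g'\in M$, and moreover $\lambda_{x'}(g)=\lambda_x(g'g)$.

By the claim, applied to $T_{c,M^\infty}$, the map $\lambda_x$ is constant on
the cosets of $M^\infty$. So this step is a solvable relation, with the group
$M/M^\infty$ acting on itself on the left.

\tlt{Comparing strings.}
By Theorem~\ref{thm:quantum}, it suffices to compute fast a canonical
representative of the $G$-orbit of a tuple of nodes whose entries form a set
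closed under ancestors. The solvable groups then act on these representatives.

Start with $H=G$ and treat the depths in increasing order. Let $c_1,c_2,\ldots$
be the entries of the current depth, whose parents $H$ already fixes. Let $H_j$
be the group induced by $H$ on the siblings of $c_j$. If $H_j\ne1$, let $N_j$
be its first maximal normal subgroup. The image of $H$ in $\prod H_j/N_j$ is a
subdirect product of simple groups. It therefore projects bijectively onto
$\prod_{j\in I}H_j/N_j$, where $I$ is the set of indices $j$ at which the order
of the projection to the first $j$ factors increases.

The group $H_j/N_j$ acts regularly on the $N_j$-orbits in $H_jc_j$. So there is
an element of $H$, unique modulo the kernel of the map to $\prod H_j/N_j$, that
moves every $c_j$ with $j\in I$ into the least of these orbits. We find it as a
product of elements each of which is nontrivial in at most one of the factors
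indexed by $I$. Apply it to the tuple and replace $H$ by the kernel. Tuples in
one orbit of the old group become tuples in one orbit of the new group. After
at most $\log N$ such steps, $H$ fixes all the $c_j$, and we go on to the next
depth. The final tuple depends only on the $G$-orbit of the initial one.
\end{proof}

\end{document}
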